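\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of the exactness of the Euclidean algorithm\\ and of the Rauzy induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miernowski and Nogueira proved that the Rauzy induction, and in particular the homogeneous Euclidean algorithm, is exact with respect to Lebesgue measure. We give a short proof of their theorem. Inserting one more loop into the first long run of loops of an itinerary is injective, preserves volume, hardly moves the point and delays its orbit by one step. By Lusin's theorem, this forces every tail set to be invariant.
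\end{abstract}

\section{Introduction}

This note is concerned with the $0$--$1$ law for two dissipative piecewise linear maps, the Euclidean algorithm and the Rauzy induction. A \emph{tail set} of a transformation $\cT$ of a measure space $(X,\cB,\mu)$ is an element of $\bigcap_{k\geq 0}\cT^{-k}\cB$, and $\cT$ is \emph{exact} if every tail set is null or has null complement. This is strictly stronger than ergodicity. For instance, Zorich's acceleration \cite{zorich} of the normalized Rauzy induction is conservative and ergodic, but it swaps two halves of its domain and so is not exact (see Bufetov \cite{bufetov}).

The simplest of our maps is the Euclidean algorithm, which acts on $\R^2_+$ by
$$
\cE(\la_1,\la_2)=\begin{cases}(\la_1-\la_2,\la_2)&\text{if }\la_1\geq\la_2,\\ (\la_1,\la_2-\la_1)&\text{if }\la_1<\la_2.\end{cases}
$$
Aaronson and Meyerovitch \cite{am} remarked that its exactness did not seem to be known. It was established by Miernowski and Nogueira.

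\begin{thm}[\cite{mn}]\label{euclid}
The map $\cE$ is exact for Lebesgue measure on $\R^2_+$.
\end{thm}

This is the case $n=2$ of their main result, on the unnormalized Rauzy induction $\cI$ of exchanges of $n$ intervals. The definition of $\cI$ is recalled in Section \ref{s:rauzy}.

\begin{thm}[\cite{mn}]\label{rauzy}
For every $n\geq 2$ and every Rauzy class $\cR$ of irreducible permutations of $n$ letters, the map $\cI$ is exact for Lebesgue measure on $(0,\infty)^n\times\cR$.
\end{thm}

The proof in \cite{mn} starts from the ergodicity of $\cI$, due to Veech \cite{veech2}, and shows that every set $\Omega$ of positive measure has two consecutive images which overlap in positive measure. Kerckhoff's theorem on balanced matrices \cite{kerckhoff}, a volume formula and a loop of the Rauzy graph are used to build partitions into very distorted cones. With the help of unique ergodicity, a slice of such a cone is selected near a density point of $\Omega$, and the overlap of two of its images is then estimated. Chaika and Nogueira \cite{cn} appeal to the same argument for a larger class of algorithms, and Lenci \cite{lenci} uses the overlap criterion, again with density points and distortion estimates, for maps of the interval.

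We keep from \cite{mn} the idea of exploiting long runs of a loop, but we use them to perturb points instead of following images of sets. For $\cE$ the construction is as follows. Let $k$ be the first time at which $\xi=\cE^k(\la)$ satisfies $\xi_1>N\xi_2$. Then $\la=\xi_1l_1+\xi_2l_2$, where $l_1,l_2$ are the columns of the nonnegative matrix which undoes the first $k$ steps. Put
$$
\psi_N(\la)=(\xi_1+\xi_2)l_1+\xi_2l_2 .
$$
The orbit of this point reaches $\xi$ at time $k+1$ instead of $k$. The map $\psi_N$ is injective, preserves area, and moves $\la$ by at most $\|\la\|/N$. Letting $N\to\infty$, one finds that a tail set cannot detect a delay of one step, that is, it is invariant. Nothing changes in higher dimension, so we treat all $n$ at once.

The proof needs no density points, no estimates of volumes and no control of the shape of cones. Besides Lusin's theorem, it quotes two classical theorems of Veech. One is the ergodicity of $\cI$, as in \cite{mn}. The other is the recurrence of the normalized induction, which replaces the use of \cite{kerckhoff} and serves only to make the time $k$ finite almost everywhere.

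Section \ref{s:crit} contains a criterion for exactness, and Section \ref{s:rauzy} the definitions and Veech's theorems. In Section \ref{s:class} we find a loop in each Rauzy graph, and in Section \ref{s:insert} we define the maps $\psi_N$. The two theorems are proved in Section \ref{s:proof}. The last section, which the proof does not use, shows that the same maps also give the ergodicity of $\cI$ from the classical properties of its normalization.

\section{Exactness criterion}\label{s:crit}

Let $X$ be a Borel subset of a finite disjoint union of copies of $\R^n$, with its Borel $\sigma$-algebra $\cB$ and Lebesgue measure $\mu$. We call a measurable map $\psi$, defined almost everywhere on $X$ and with values in $X$, \emph{admissible} if
$$
\mu(\psi^{-1}S)\leq\mu(S)\quad\text{for every }S\in\cB .
$$
For example, suppose that $\psi$ is injective and is linear of determinant $1$ on each piece of a countable Borel partition of its domain. Then $\psi$ is admissible, since it carries the pieces of $\psi^{-1}S$ to disjoint subsets of $S$ without changing their measures.

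The following lemma is a standard use of Lusin's theorem, of the kind made in the Hopf argument.

\begin{lemma}\label{lusin}
Let $\psi,\psi_1,\psi_2,\ldots$ be admissible maps with $\psi_N\to\psi$ almost everywhere, and let $f,g:X\to\R$ be Borel functions. If $g\circ\psi_N=f$ almost everywhere for every $N$, then $g\circ\psi=f$ almost everywhere.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $Z\in\cB$ with $\mu(Z)\leq\varepsilon$ such that the restriction of $g$ to $X\setminus Z$ is continuous. By admissibility and Fatou's lemma, the set
$$
Z'=\psi^{-1}Z\ \cup\ \liminf_{N\to\infty}\psi_N^{-1}Z
$$
has measure at most $2\varepsilon$. For almost every $x\notin Z'$, the point $\psi(x)$ and infinitely many of the points $\psi_N(x)$ lie outside $Z$. Along these $N$ we get $f(x)=g(\psi_N(x))\to g(\psi(x))$. Hence $\mu\{f\neq g\circ\psi\}\leq 2\varepsilon$, and $\varepsilon$ is arbitrary.
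\end{proof}

Let $\cT:X\to X$ be a measurable map under which preimages of null sets are null. It is \emph{ergodic} if $\cT^{-1}\Omega=\Omega$ implies that $\Omega$ or its complement is null. The same conclusion then holds when $\cT^{-1}\Omega=\Omega$ only up to a null set, as one sees by passing to $\limsup_k\cT^{-k}\Omega$.

\begin{cor}\label{crit}
Suppose that there are admissible maps $\psi_N$ converging almost everywhere to the identity, such that for every $N$ and almost every $x$,
\begin{equation}\label{delay}
\cT^{k+1}(\psi_N(x))=\cT^k(x)\quad\text{for some }k=k(N,x)\geq 0 .
\end{equation}
Then every tail set is invariant up to a null set. In particular, if $\cT$ is ergodic, it is exact.
\end{cor}

\begin{proof}
Let $f$ be the indicator function of a tail set. For every $k$ we may write $f=f_k\circ\cT^k$. With $k$ as in (\ref{delay}),
$$
f(\cT(\psi_N(x)))=f_k(\cT^{k+1}(\psi_N(x)))=f_k(\cT^k(x))=f(x).
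$$
Lemma \ref{lusin}, with $g=f\circ\cT$ and $\psi$ the identity, gives $f\circ\cT=f$ almost everywhere.
\end{proof}

The overlap criterion \cite[Lemma 2.1]{mn} also works by showing that tail sets are invariant; see \cite[Appendix A.2]{lenci} and \cite{zweimuller}. For Markov chains, the link between this property and insensitivity to a delay of one step is the subject of the zero-two law \cite{derriennic}.

\section{Interval exchange transformations and Rauzy induction}\label{s:rauzy}

Fix $n\geq2$, let $\cC=(0,\infty)^n$, and write $\|\cdot\|$ for the $\ell^1$ norm and $e_1,\ldots,e_n$ for the canonical basis of $\R^n$.

\subsection{The induction}

A permutation $\pi$ of $\{1,\ldots,n\}$, which we write as the list $(\pi(1),\ldots,\pi(n))$, is \emph{irreducible} if it preserves no set $\{1,\ldots,k\}$ with $1\leq k<n$. For $\la\in\cC$, the interval exchange $(\la,\pi)$ cuts $[0,\|\la\|)$ into consecutive intervals of lengths $\la_1,\ldots,\la_n$ and translates the $i$th one to position $\pi(i)$.

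Let $\pi$ be irreducible and $m=\pi^{-1}(n)$, so that $m<n$. The Rauzy induction \cite{rauzy} replaces the exchange by its first return map to $[0,\|\la\|-\min(\la_m,\la_n))$. In coordinates there are two cases.

\begin{enumerate}
\item If $\la_n>\la_m$, then $\cI(\la,\pi)=(\la',\pi')$, where
$$
\la'=(\la_1,\ldots,\la_{n-1},\la_n-\la_m)
$$
and $\pi'$ is obtained from $\pi$ by permuting cyclically the \emph{values} larger than $\pi(n)$, according to $\pi(n)+1\mapsto\pi(n)+2\mapsto\cdots\mapsto n\mapsto\pi(n)+1$.

\item If $\la_m>\la_n$, then $\cI(\la,\pi)=(\la'',\pi'')$, where
$$
\la''=(\la_1,\ldots,\la_{m-1},\la_m-\la_n,\la_n,\la_{m+1},\ldots,\la_{n-1})
$$
and $\pi''=(\pi(1),\ldots,\pi(m),\pi(n),\pi(m+1),\ldots,\pi(n-1))$ is obtained from $\pi$ by permuting cyclically the entries in the \emph{positions} larger than $m$.
\end{enumerate}

Both operations preserve irreducibility. A \emph{Rauzy class} $\cR$ consists of all the permutations which they produce from one irreducible permutation. The \emph{Rauzy graph} has vertex set $\cR$ and two arrows $\pi\to\pi'$ and $\pi\to\pi''$ out of each vertex.

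Let $X$ be the set of $(\la,\pi)\in\cC\times\cR$ such that the coordinates of $\la$ are rationally independent. It has full measure and $\cI$ maps it into itself, so from now on we work on $X$. The \emph{itinerary} of a point of $X$ is the infinite path formed by the arrows used along its orbit.

For each arrow, the formula for the lengths is inverted by a nonnegative matrix of $GL(n,\Z)$, which maps $\cC$ onto the half of $\cC$ where that arrow is used. In particular, preimages of null sets under $\cI$ are null. Let $\gamma$ be a path of length $k\geq0$ from $\pi$ to $\tau$, and let $B_\gamma$ be the product, from left to right, of the matrices of its arrows. By induction on $k$, the points whose itinerary begins with $\gamma$ are exactly the points $(B_\gamma\xi,\pi)$ with $(\xi,\tau)\in X$, and
\begin{equation}\label{markov}
\cI^k(B_\gamma\xi,\pi)=(\xi,\tau).
\end{equation}

\subsection{Two theorems of Veech}

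Let $\Delta=\{\la\in\cC:\|\la\|=1\}$ and $p(\la,\pi)=(\la/\|\la\|,\pi)$. As $\cI$ commutes with dilations, the relation $\tilde\cI\circ p=p\circ\cI$ defines the \emph{normalized induction} $\tilde\cI$ almost everywhere on $\Delta\times\cR$.

\begin{thm}[\cite{veech1}; see also {\cite[Theorem 2]{bufetov}}]\label{V1}
The map $\tilde\cI$ is conservative and ergodic for Lebesgue measure on $\Delta\times\cR$. Equivalently, each set of positive measure is visited infinitely often by almost every orbit.
\end{thm}

For the equivalence, which is a general fact, see \cite[Section 1.2]{aaronson}.

\begin{thm}[{\cite[Theorem 1.6]{veech2}}]\label{V2}
The map $\cI$ is ergodic for Lebesgue measure on $\cC\times\cR$.
\end{thm}

\section{Rauzy classes}\label{s:class}

The next statement is \cite[Lemma 7.3]{mn}, where it is deduced from Rauzy's theorem on standard permutations. We prove it directly, by an extremal argument of the type used for that theorem.

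\begin{lemma}\label{loop}
Every Rauzy class $\cR$ contains a permutation $\sigma$ with $\sigma(n-1)=n$.
\end{lemma}

\begin{proof}
Choose $\pi\in\cR$ with $r=\pi(n)$ as small as possible, and suppose that $r>1$. By irreducibility some $j<r$ has $\pi(j)\geq r$, and then $\pi(j)>r$ because $j\neq n$. Repeating the first operation, which keeps $\pi(n)=r$, we may assume that $\pi(j)=n$. The $r-1$ values smaller than $r$ do not fit into the $j-1$ positions before $j$, so one of them lies after position $j$. Repeating the second operation brings it to the last position, against the choice of $r$.

Hence $\pi(n)=1$. The first operation now permutes the values $2,\ldots,n$ cyclically, and repeating it puts the value $n$ in position $n-1$.
\end{proof}

Fix such a permutation $\sigma$. Here $m=n-1$, so $\sigma''=\sigma$. Thus the second arrow at $\sigma$ is a loop. We denote it by $\ell$, and its matrix by $U$:
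$$
U\xi=\xi+\xi_ne_{n-1}.
$$

\section{Inserting a loop}\label{s:insert}

Fix $N\geq1$. The points whose itinerary begins with $\ell^N$ form the set
$$
E_N=\{(\xi,\sigma)\in X:\ \xi_{n-1}>N\xi_n\}.
$$
It has positive measure and is invariant under dilations. By Theorem \ref{V1}, almost every itinerary therefore contains the block $\ell^N$.

We sort the points according to the path $\gamma$, possibly of length zero, which precedes the first occurrence of this block. The possible paths $\gamma$ are those which end at $\sigma$ and for which $\ell^N$ occurs in $\gamma\ell^N$ only at the end. Given such a path, starting at $\pi$, the corresponding points are all those whose itinerary begins with $\gamma\ell^N$. By (\ref{markov}) they form the cone
$$
D_\gamma=\{(B_\gamma\xi,\pi):\ (\xi,\sigma)\in E_N\}.
$$
These countably many cones are disjoint and cover almost all of $X$. We define $\psi_N$ on $D_\gamma$ by
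$$
\psi_N(B_\gamma\xi,\pi)=(B_\gamma U\xi,\pi).
$$
In other words, $\psi_N$ lengthens by one the first run of at least $N$ loops.

\begin{lemma}\label{insert}
The map $\psi_N$ sends each $D_\gamma$ into itself, and it is injective and admissible. If $x=(\la,\pi)\in D_\gamma$ and $k$ is the length of $\gamma$, then
\begin{enumerate}
\item $\psi_N(x)=(\la+v,\pi)$, where $v$ is a nonnegative vector with $0<\|v\|\leq\|\la\|/N$;
\item $\cI^{k+1}(\psi_N(x))=\cI^k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $U$ preserves rational independence and the inequality $\xi_{n-1}>N\xi_n$. So $\psi_N$ maps $D_\gamma$ into itself, by the matrix $B_\gamma UB_\gamma^{-1}$ of determinant $1$. Since the cones $D_\gamma$ are disjoint, $\psi_N$ is injective, and hence admissible.

Write $\la=B_\gamma\xi$. Then $v=\xi_nB_\gamma e_{n-1}\neq0$ and, because $B_\gamma$ is nonnegative,
$$
N\|v\|\leq\xi_{n-1}\|B_\gamma e_{n-1}\|\leq\|B_\gamma\xi\|=\|\la\|.
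$$
Finally, (\ref{markov}) for the paths $\gamma\ell$ and $\gamma$ shows that $\cI^{k+1}(\psi_N(x))$ and $\cI^k(x)$ are both equal to $(\xi,\sigma)$.
\end{proof}

\section{Proof of Theorems \ref{euclid} and \ref{rauzy}}\label{s:proof}

Almost every point belongs to the domains of all the maps $\psi_N$. By Lemma \ref{insert}, these maps are admissible, converge almost everywhere to the identity and satisfy (\ref{delay}) for $\cT=\cI$. Since $\cI$ is ergodic by Theorem \ref{V2}, Corollary \ref{crit} shows that it is exact. This proves Theorem \ref{rauzy}.

For $n=2$ the only irreducible permutation is $(2,1)$, and $\cI$ acts on the lengths as $\cE$. This proves Theorem \ref{euclid}. \hfill$\square$

\section{Remarks}

The preimage under $p$ of a tail set of $\tilde\cI$ is a tail set of $\cI$. So $\tilde\cI$ is exact too, as noted in \cite{mn}.

We close by showing that Theorem \ref{V2} need not be taken for granted. One inserted loop approximates the identity, and many inserted loops approximate a dilation. Long runs of a loop were already used to compare different scales by Chaika and Nogueira \cite{cn}, in their proof of Theorem \ref{V2}. Besides Theorem \ref{V1}, we use the unique ergodicity of almost every interval exchange \cite{masur,veech1} in the following form \cite[Theorem 1.10]{kerckhoff}: for almost every $(\la,\pi)$, if $\gamma_k$ consists of the first $k$ arrows of its itinerary, then
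\begin{equation}\label{ray}
\bigcap_{k\geq1}B_{\gamma_k}\overline{\cC}=\{\alpha\la:\alpha\geq0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{V2}]
Let $f$ be the indicator function of an invariant set, and fix $t>1$. For $x=(\la,\pi)$ in the domain of $\psi_N$, take $v$ from Lemma \ref{insert} and put
$$
s(x)=\frac{\|\la\|}{\|v\|}\geq N,\qquad j(x)=\lfloor(t-1)s(x)\rfloor,\qquad \phi_N(x)=\psi_N^{\,j(x)}(x).
$$
The second item of Lemma \ref{insert} gives $f\circ\psi_N=f$ on the domain of $\psi_N$, whence $f\circ\phi_N=f$.

Since $U$ does not change $\xi_n$, the map $\psi_N$ does not change $v$. Therefore $\phi_N(x)=(\la+j(x)v,\pi)$ and $s(\phi_N(x))=s(x)+j(x)$, which is a strictly increasing function of $s(x)$. So $\phi_N(x)$ determines $s(x)$, then $j(x)$, and then $x$. Being injective, and linear of determinant $1$ on each set where $\gamma$ and $j$ are constant, $\phi_N$ is admissible.

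As $N\to\infty$, the norm $\|\la+j(x)v\|=(1+j(x)/s(x))\|\la\|$ tends to $t\|\la\|$. Moreover, $x$ and $\phi_N(x)$ lie in the same cone $D_\gamma$, so their itineraries agree for at least $N$ steps. By (\ref{ray}), $\phi_N(x)\to(t\la,\pi)$ almost everywhere. The dilation by $t>1$ is admissible, and Lemma \ref{lusin} yields $f(t\la,\pi)=f(\la,\pi)$ almost everywhere.

This holds for every $t>1$. By Fubini's theorem, $f=\tilde f\circ p$ almost everywhere for some measurable function $\tilde f$ on $\Delta\times\cR$. Then $\tilde f\circ\tilde\cI=\tilde f$ almost everywhere, and $\tilde f$ is almost everywhere constant by Theorem \ref{V1}.
\end{proof}

\end{document}
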